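\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Accelerator and Brake beyond Two States:\\ Dynamic Persuasion with an Arbitrary Distribution of Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal discloses project quality to an experimenting agent, and she wants him to stop neither too early nor too late. Chen and Liu (2026) show that two one-shot disclosures are optimal when quality is binary and discounting is common. We characterize optimal disclosure for arbitrary quality distributions, arbitrary discount rates, and general decreasing breakthrough hazards. The accelerator reveals low qualities exactly, in increasing order and with delay. The brake is a static signal. In the exponential bandit it pools at most one interval of qualities and reveals the rest. If the agent is at least as patient as the principal, we construct all optimal policies from a static persuasion problem and one scalar equation. In that case $n-1$ disclosure dates suffice for $n$ qualities, and this bound is sharp. If quality has a density and static disclosure is not optimal, the loss from using only $k$ dates is of exact order $k^{-2}$.
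\end{abstract}

\section{Introduction}

An advisor who knows what a research project would be worth may not know whether it can be completed. She wants her student to give it a fair trial and to leave it once it looks like a dead end. Without transfers, she can affect his decision only through what she says about the project's value, and when she says it.

Chen and Liu (2026) study this problem in an exponential bandit with two qualities. Under common discounting, their main theorem gives a unique optimal policy with at most two disclosures. Bad news before the principal's ideal stopping date is an \emph{accelerator}, and good news after it is a \emph{brake}. With two qualities, however, there is only one piece of bad news and one piece of good news to give. This paper asks what the optimal policy is when the principal must also decide which qualities to separate and in what order.

Theorem~\ref{th:structure} answers this question for quality distributions with a finite mean, any two discount rates, and general decreasing hazards. If the uninformed agent would quit too early, the principal eliminates qualities from the bottom up. An agent who is stopped after starting, but before her ideal date, learns his quality exactly, and learns it later than he would like. All remaining information can be delivered in one signal. In the exponential bandit, this signal has at most one pooling message.

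Theorem~\ref{th:formula} constructs the optimum under a condition that includes common discounting. The difficulty is that the agent's constraint can now bind at many dates. We split the prior into an upper group, whose average quality aligns the two parties, and a lower group. Delaying the lower group requires an informational rent, which a static signal about the upper group supplies. Equating the two determines the terminal Pareto weight on the agent. An explicit formula then gives his weight at every earlier date.

Theorem~\ref{th:dates} determines how many disclosure dates are needed. Under the same condition, $n-1$ dates suffice for $n$ qualities, and there are priors for which fewer do not. The two-date conclusion therefore extends to three qualities and fails for four. For a pessimistic agent whose prior has a density, no finite calendar is optimal, and the best calendar with $k$ dates loses an amount of order exactly $k^{-2}$.

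\subsection{Related Literature}

The model and the accelerator--brake interpretation are due to Chen and Liu (2026). For two qualities, they also show that the brake can be made static, and they analyze unequal discount rates. Like them, we build on Kamenica and Gentzkow (2011) and represent policies by stopping recommendations, following Ely and Szydlowski (2020).

Rising cutoffs appear in Smolin (2021) and Liu (2025). Liu treats a continuum of qualities in a stationary environment and two qualities in a nonstationary one, with a principal who always wants more effort. Our environment is nonstationary and our principal's objective is single-peaked. In Liu's nonstationary model the arrival rate depends on quality, a feature we do not cover.

Koh, Sanguanmoo and Zhong (2024) develop a general duality theory for persuasion and stopping. Their linear application uses a time-dependent multiplier together with a convex price function, and solves an investment problem. Our Lemma~\ref{lem:dual} is a version of their conditions, and we claim no novelty for that method. Our contribution is to solve the conditions in the dead-end problem. Convex prices and interval policies for static problems come from Kolotilin (2018) and Dworczak and Martini (2019); see also Dworczak and Kolotilin (2024).

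A Pareto weight that rises when participation binds is familiar from Marcet and Marimon (2019). Recovering a monotone weight from a family of stopping problems follows an idea of Bank and El Karoui (2004). An inverse-square loss from a coarse instrument appears in Wilson's (1989) study of priority classes.

\bigskip
Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:main} solves it. Section~\ref{sec:time} considers an impatient agent, Section~\ref{sec:dates} counts disclosure dates, and Section~\ref{sec:con} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{The Persuasion Problem}

An agent (he) experiments until a public breakthrough occurs or he irreversibly takes a safe option. A breakthrough pays him $y$ and pays the principal (she) a known amount $Y$. The safe option is worth $z>0$ to him and $Z>0$ to her. Their discount rates are $r_A>0$ and $r_P>0$. The quality $y$ is a real random variable, and the principal commits to a policy for disclosing it. The agent breaks ties in her favor.

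The breakthrough time is independent of $y$ and is infinite with positive probability. It has density $f$ on $[0,\infty)$ and a positive $C^2$ hazard rate $\eta$ with $\eta'<0$. Thus $\eta(t)\to0$. We measure dates on the clock
\[
x(t)=\frac1{\eta(t)}-\frac1{\eta(0)},
\]
whose inverse is $t(x)$, and define
\begin{align*}
\theta&=\frac{y-z}{r_Az}-\frac1{\eta(0)}, & g(x)&=e^{-r_At(x)}f(t(x))\,t'(x),\\
b&=\frac{Y-Z}{r_PZ}-\frac1{\eta(0)}, & \pi(x)&=(b-x)\,e^{(r_A-r_P)t(x)}.
\end{align*}
The agent's marginal payoff from postponing exit at calendar time $t$ is
\[
e^{-r_At}f(t)\bigl[y-z-r_Az/\eta(t)\bigr]=r_Az\,e^{-r_At}f(t)\,[\theta-x(t)],
\]
and the principal's is analogous. Up to positive affine transformations, their payoffs from exit at date $x$ are therefore
\[
v(\theta,x)=\int_0^x(\theta-s)g(s)\,ds,\qquad w(x)=\int_0^x\pi(s)g(s)\,ds .
\]
Both integrals converge absolutely at $x=\infty$, because $x(t)f(t)\le1$. From now on we call $\theta$ the quality. An agent with posterior mean $m$ and no further information stops at $m^+=\max\{m,0\}$. The principal's ideal date is $b$. Write $\bar\theta=\E\theta$ and $x_0=\bar\theta^+$.

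The \emph{exponential model} is the case studied by Chen and Liu: the project is feasible with probability $p_0\in(0,1)$, and a feasible project succeeds at rate $\lambda$. With $\omega=(1-p_0)/(\lambda p_0)$, it has
\begin{equation}\label{eq:exp}
e^{\lambda t(x)}=1+\frac x\omega,\qquad g(x)=\frac{p_0}{\omega}\Bigl(1+\frac x\omega\Bigr)^{-2-r_A/\lambda}.
\end{equation}

We maintain the following assumption throughout.

\begin{assumption}\label{as}
$\E|\theta|<\infty$, $b>0$, $\Pr(\theta>b)>0$, and $w'$ is bounded.
\end{assumption}

The middle two conditions say that the principal wants some experimentation, and that an informed agent would sometimes experiment too long. Both follow from Chen and Liu's Assumption~1. The last condition always holds in the exponential model.

A \emph{policy} is a joint distribution of $\theta$ and the date $X\in[0,\infty]$ at which the agent stops absent a breakthrough. Given a policy, let $M=\E[\theta\mid X]$ and $F(s)=\Pr(X\le s)$, and define
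\[
R(s)=\E[(\theta-s)\one_{X>s}],\qquad
C(x)=\E\bigl[(v(\theta,X)-v(\theta,x))\one_{X>x}\bigr]=\int_x^\infty R(s)g(s)\,ds .
\]
The policy is \emph{implementable} if and only if it satisfies the stopping and continuation constraints
\begin{align}
M&\le X\quad\text{almost surely},\tag{S}\\
C(x)&\ge0\quad\text{for all }x\ge0.\tag{C}
\end{align}
These are necessary because the agent can deviate to $\max\{X,M\}$ or to $\min\{X,x\}$. They are sufficient because the principal can stay silent until $X$. Then (S) makes stopping at $X$ optimal, and (C) rules out every plan to quit during the silence. The principal maximizes $\E w(X)$ over implementable policies. Let $W$ be her value. We call a date $x$ \emph{binding} if $C(x)=0$.

To handle atoms, we write $\theta=Q(u)$, where $Q$ is the quantile function and the \emph{rank} $u$ is uniform on $(0,1)$. Within an atom, ranks are ordered by stopping date. Statements about realizations hold almost surely.

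\subsection{Benchmark: Static Persuasion}

A policy is \emph{static} if it can be implemented by one signal at date $0$, that is, if $X=M^+$.

\begin{proposition}\label{prop:static}
A static policy is optimal if and only if $\bar\theta\ge b$. In that case every optimal policy satisfies $X=M\ge b$.
\end{proposition}

Timing is thus useful exactly when the uninformed agent would quit before the principal wants him to.

\section{Optimal Dynamic Persuasion}\label{sec:main}

\subsection{The Optimal Policy}

Some of our conclusions for $\bar\theta<b$ use the condition
\begin{equation}
\pi\text{ is nonincreasing on }[x_0,b].\tag{M}
\end{equation}
It holds for every prior and every hazard rate when $r_A\le r_P$.

\begin{theorem}\label{th:structure}
An optimal policy exists. If $\bar\theta<b$, there is a nondecreasing, right-continuous weight $\Lambda$, zero before $x_0$ and positive after $x_0$, such that every optimal policy has the following properties.
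\begin{enumerate}
\item[(i)] \emph{Participation.} We have $X\ge x_0$, and the agent receives his no-information payoff $v(\bar\theta,x_0)$. The weight increases only at binding dates, and it equals a constant $\kappa$ from some date before $b$ onward. Both $\{x_0<X<b\}$ and $\{X>b\}$ have positive probability.
\item[(ii)] \emph{Accelerator.} For every $s\le b$, the event $\{X\le s\}$ consists of the lowest ranks. On $\{0<X<b\}$, the recommendation reveals quality:
\begin{equation}\label{eq:reveal}
\theta=X-\frac{\pi(X)}{\Lambda(X)}<X .
\end{equation}
\item[(iii)] \emph{Brake.} On $\{X\ge b\}$ we have $X=M$, so one signal at $b$ implements this part of the policy.
\end{enumerate}
In the exponential model, the following also hold, whatever the value of $\bar\theta$.
\begin{enumerate}
\item[(iv)] \emph{A single pool.} There is $a\ge b$ such that, in every optimal policy, $X$ is nondecreasing in rank and $X\in\{a,\theta\}$ on $\{X\ge b\}$. If $r_A\le2(r_P+\lambda)$ and the recommendation $a$ pools distinct qualities, the agent never stops in $[b,a)$.
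\item[(v)] \emph{Uniqueness.} The optimal policy is unique if $\bar\theta\ge b$, if (M) holds, or if the prior has no atoms.
\end{enumerate}
\end{theorem}

Under common discounting, \eqref{eq:reveal} becomes
\[
X=\frac{b+\Lambda(X)\,\theta}{1+\Lambda(X)} .
\]
A low quality is stopped at a weighted average of the two parties' ideal dates. In the exponential model, the unique optimum for a pessimistic agent then has up to three parts. Low qualities are revealed late. A middle interval is pooled and stops at its mean $a$. High qualities are revealed in time for the agent to stop when he likes.

With two qualities, the first part occupies one date, and the pool contains the remaining low-quality projects and some high-quality ones. This is the policy in Chen and Liu's Theorem~1.

\subsection{Pricing the Continuation Constraints}

Given a finite nonnegative measure $d\Lambda$ on $[0,b]$, let $\Lambda(s)=d\Lambda([0,s])$ and $\kappa=\Lambda(b)$. Define
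\[
L(m,x)=w(x)+\int_0^x\Lambda(s)(m-s)g(s)\,ds,\qquad U(m)=\max_{x\ge m^+}L(m,x).
\]
We call a maximizer in the last expression a \emph{best date} for $m$. The function $L$ is affine in $m$, with slope $G(x)=\int_0^x\Lambda(s)g(s)\,ds$.

\begin{lemma}\label{lem:dual}
An optimal policy exists. There are a measure $d\Lambda$ and a convex function $\phi\ge U$ with $\E\phi(\theta)=W$ such that an implementable policy is optimal if and only if:
\begin{enumerate}
\item[(a)] every date in the support of $d\Lambda$ is binding;
\item[(b)] $X$ is a best date for $M$, and $\phi(M)=U(M)$;
\item[(c)] $\phi$ is affine on the convex hull of the support of the posterior given $X$.
\end{enumerate}
If $\bar\theta\ge b$, one can take $\Lambda=0$, and every optimal policy has $X=M\ge b$.
\end{lemma}

The shape of $U$ explains why the two instruments differ. For $m\le b$, the restriction $x\ge m$ does not bind. Hence $U$ is a maximum of affine functions, and its convexity favors separating qualities. For $m>b$, the restriction binds and $U''=w''+\kappa g$. Pooling is useful where this expression is negative. In the exponential model, that region is a single interval.

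\subsection{Decomposing the Problem by Quality}

Suppose $\bar\theta<b$. The function $u\mapsto\int_u^1(Q-b)$ is concave, negative at $0$, positive at $\Pr(\theta\le b)$, and zero at $1$. It is therefore negative on $[0,u^*)$ and positive on $(u^*,1)$, where $u^*\in(0,1)$ is the unique rank with
\[
\E[\theta\mid u>u^*]=b .
\]
Call the ranks above $u^*$ the \emph{upper group} and the others the \emph{lower group}. We treat the two groups separately for each constant weight $\ell>0$.

\paragraph{The rent required by the lower group.}
For $s,x\in[x_0,b]$, define
\begin{gather*}
c_\ell(s)=s-\frac{\pi(s)}{\ell},\qquad
R_\ell(s)=\bar\theta-s+\E\bigl[(s-\theta)\one\{u\le u^*,\ \theta\le c_\ell(s)\}\bigr],\\
D_\ell(x)=-\int_x^bR_\ell(s)g(s)\,ds .
\end{gather*}
Suppose the lower group is stopped by the cutoff $c_\ell$ and the upper group is stopped at $b$. Then $D_\ell(x)$ is the agent's gain from quitting at $x$. Let $d(\ell)$ be the maximum of $D_\ell$ on $[x_0,b]$, and let $\xi(\ell)$ be its least maximizer.

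\paragraph{The rent supplied by the upper group.}
Let $(P_\ell)$ be the problem of choosing stopping dates $X\ge x_0$ for the upper group to maximize
\[
\E\bigl[(w(X)+\ell v(\theta,X))\one_{u>u^*}\bigr],
\]
subject only to (S) within that group. This is a static persuasion problem in which a posterior mean $m$ is worth $\max_{x\ge\max\{m,x_0\}}[w(x)+\ell v(m,x)]$. The \emph{rent} of a solution is
\[
\rho=\E\bigl[(v(\theta,X)-v(\theta,b))\one_{u>u^*}\bigr].
\]

\begin{theorem}\label{th:formula}
Suppose $\bar\theta<b$ and (M) holds. There is exactly one $\kappa>0$ for which $(P_\kappa)$ has a solution with rent $d(\kappa)$. The weight in Theorem~\ref{th:structure} can be taken to be
\begin{equation}\label{eq:weight}
\Lambda(s)=\sup\{\ell\in(0,\kappa]:\xi(\ell)\le s\},\qquad\sup\emptyset=0 .
\end{equation}
The optimal policies are exactly those that use such a solution for the upper group and stop the lower group at
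\begin{equation}\label{eq:date}
X=\inf\Bigl\{s\in(x_0,b]:\ \theta\le s-\frac{\pi(s)}{\Lambda(s)}\Bigr\}.
\end{equation}
\end{theorem}

The agent's weight reaches $\ell$ at the date when he would most like to leave the constant-weight-$\ell$ schedule. It stops rising at the level where the upper group supplies exactly the rent that the lower group requires.

A single multiplier on initial participation is not enough in general. For example, suppose $0<\bar\theta<b$ and quality is unbounded below. A constant weight would stop many different qualities at $x_0>0$, contradicting \eqref{eq:reveal}.

\section{Misaligned Time Preferences}\label{sec:time}

Under (M), each quality has at most one stopping date before $b$. When the agent is sufficiently impatient, the principal may spread a single quality over many dates. Chen and Liu's Theorem~2 finds a one-shot--gradual--one-shot pattern for their low quality. The same pattern governs each atom of an arbitrary prior.

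\begin{proposition}\label{prop:atoms}
Consider an optimal policy in the exponential model with $\bar\theta<b$, and fix a quality that has positive prior probability. The support of its stopping dates in $(0,b)$ consists of at most one interval, at most one earlier date, and at most one later date. If the interval is nondegenerate, every date $s$ in it is binding and satisfies $\E[\theta\mid X>s]=s$.
\end{proposition}

\section{The Value of Frequent Disclosure}\label{sec:dates}

Suppose the principal must choose at most $k$ deterministic dates in advance, and can release information only on those dates. Let $W_k$ be the supremum of her payoff. If $\bar\theta\ge b$, Proposition~\ref{prop:static} gives $W_1=W$.

\begin{theorem}\label{th:dates}
Suppose $\bar\theta<b$.
\begin{enumerate}
\item[(i)] If quality takes $n$ values and (M) holds, every optimal policy can be implemented with $n-1$ dates.
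\item[(ii)] If quality takes the values $0\le\theta_1<\dots<\theta_n$ and $\E[\theta\mid\theta\ge\theta_{n-1}]<b$, no optimal policy can be implemented with fewer than $n-1$ dates.
\item[(iii)] For every prior there is $A<\infty$ such that $W-W_k\le A/k^2$ for all $k\ge1$.
\item[(iv)] If the prior has a density, there is $A'>0$ such that $W-W_k\ge A'/k^2$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

Parts (ii)--(iv) hold for all discount rates, and no part requires the exponential model. For $n=2$, part (i) says that Chen and Liu's two signals can be sent on the same date.

\section{Conclusion}\label{sec:con}

The accelerator and the brake respond differently to a richer set of qualities. The brake remains a single signal, with at most one pool in the exponential bandit. The accelerator separates the qualities that it stops after date $0$, so it can require a different date for each of them. The cost of a coarse calendar nevertheless falls quadratically in the number of dates.

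The results have three limits. The single pool and uniqueness are proved only for the exponential model. When (M) fails, we describe the optimum but give no formula for its weight, and we do not claim uniqueness for a pessimistic prior with atoms. Finally, as in Chen and Liu, quality affects neither feasibility nor the principal's reward.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Bank, P. and N. El Karoui (2004): ``A stochastic representation theorem with applications to optimization and obstacle problems,'' \emph{Annals of Probability}, 32, 1030--1067.
\item Chen, Z. and Y. Liu (2026): ``Accelerator and brake: Dynamic persuasion with dead ends,'' arXiv preprint.
\item Dworczak, P. and A. Kolotilin (2024): ``The persuasion duality,'' \emph{Theoretical Economics}, 19, 1701--1755.
\item Dworczak, P. and G. Martini (2019): ``The simple economics of optimal persuasion,'' \emph{Journal of Political Economy}, 127, 1993--2048.
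\item Ely, J. C. and M. Szydlowski (2020): ``Moving the goalposts,'' \emph{Journal of Political Economy}, 128, 468--506.
\item Kamenica, E. and M. Gentzkow (2011): ``Bayesian persuasion,'' \emph{American Economic Review}, 101, 2590--2615.
\item Koh, A., S. Sanguanmoo and W. Zhong (2024): ``Persuasion and optimal stopping,'' arXiv:2406.12278, revised version.
\item Kolotilin, A. (2018): ``Optimal information disclosure: A linear programming approach,'' \emph{Theoretical Economics}, 13, 607--635.
\item Liu, C. (2025): ``Motivating effort with information about future rewards,'' arXiv:2110.05643.
\item Luenberger, D. G. (1969): \emph{Optimization by Vector Space Methods}, Wiley.
\item Marcet, A. and R. Marimon (2019): ``Recursive contracts,'' \emph{Econometrica}, 87, 1589--1631.
\item Smolin, A. (2021): ``Dynamic evaluation design,'' \emph{American Economic Journal: Microeconomics}, 13(4), 300--331.
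\item Wilson, R. (1989): ``Efficient and competitive rationing,'' \emph{Econometrica}, 57, 1--40.
\end{list}

\appendix
\part*{Appendix}
\section{Proofs}

\subsection{A Useful Lemma}

The following duality is standard for compactly supported priors. We include a proof that covers unbounded ones.

\begin{lemma}\label{lem:price}
Let $U:\mathbb R\to\mathbb R$ be $K$-Lipschitz, and let $\mathcal V$ be the supremum over signals of the expected value of $U$ at the posterior mean. There is a convex Lipschitz function $\phi\ge U$ with $\E\phi(\theta)=\mathcal V$.
\end{lemma}

\begin{proof}
Let $\theta^n$ be conditional expectations of $\theta$ on finite partitions, with $\E|\theta^n-\theta|\to0$. A signal about $\theta^n$ is a signal about $\theta$ with the same posterior mean. Hence the persuasion value for $\theta^n$ is at most $\mathcal V$.

Let $\vartheta$ be the vector of values of $\theta^n$, and let $\mu^0$ be their positive probabilities. The value for $\theta^n$ is the concave envelope of $\mu\mapsto U(\mu\cdot\vartheta)$ at $\mu^0$ (Kamenica and Gentzkow, 2011). A supporting hyperplane at this interior point gives a vector $P$ with $\mu\cdot P\ge U(\mu\cdot\vartheta)$ for every belief $\mu$, and $\mu^0\cdot P\le\mathcal V$. Set
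\[
\phi_n(m)=\min_\mu\{\mu\cdot P+K|m-\mu\cdot\vartheta|\}.
\]
This function is convex and $K$-Lipschitz, majorizes $U$, and satisfies $\phi_n(\vartheta_i)\le P_i$. Thus $\E\phi_n(\theta)\le\mathcal V+K\E|\theta^n-\theta|$, and the numbers $\phi_n(0)$ are bounded. A subsequence converges pointwise to a convex $\phi\ge U$. Dominated convergence gives $\E\phi(\theta)\le\mathcal V$, and Jensen's inequality gives the reverse inequality.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dual}}

\subsubsection*{Step 1: A relaxed problem}

Let $\mathcal S$ be the set of policies satisfying (S). Constraint (S) says that $\E[(\theta-X)h(X)]\le0$ for all continuous $h\ge0$ with compact support in $[0,\infty)$. The distributions on $\mathbb R\times[0,\infty]$ with the given first marginal form a weakly compact set. On this set, the expectation of a continuous function bounded by a multiple of $1+|\theta|$ is continuous. Hence $\mathcal S$ is convex and compact. For the same reason, $\E w(X)$ and each $C(x)=\E[v(\theta,\max\{X,x\})-v(\theta,x)]$ are continuous affine functions of the policy.

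Consider maximizing $\E w(X)$ over $\mathcal S$ subject to $C\ge0$ on $[0,b]$ only. Full disclosure, $X=\theta^+$, makes $C$ strictly positive on $[0,b]$, because $\Pr(\theta>b)>0$. In particular, this relaxed problem is feasible and has a solution.

We use the Lagrange multiplier theorem (Luenberger, 1969, Section 8.3, Theorem 1) in the following form. Suppose an affine objective on a convex set has a finite supremum subject to an affine map taking values in the positive cone of a normed space, and some point is mapped into the interior of that cone. Then there is a positive continuous functional for which the supremum of the Lagrangian equals the constrained supremum. Applied to the continuous functions on $[0,b]$, this gives a measure $d\Lambda$. By Fubini's theorem, the Lagrangian is
\begin{equation}\label{eq:lag}
\E w(X)+\int C\,d\Lambda=\E L(\theta,X)=\E L(M,X).
\end{equation}

\subsubsection*{Step 2: The price function}

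The right derivative of $L(m,\cdot)$ is
\begin{equation}\label{eq:Lx}
L_x(m,x)=\bigl[\pi(x)+\Lambda(x)(m-x)\bigr]g(x).
\end{equation}
For $m\ge b$, the only best date is therefore $m$, and $U'=w'+G$ on $[b,\infty)$. For $m\le b$, all maximizers of $L(m,\cdot)$ on $[0,\infty]$ lie in $[m^+,b]$. Thus
\begin{equation}\label{eq:convex}
U(m)=\max_{x\ge0}L(m,x)\qquad\text{for }m\le b .
\end{equation}
It follows that $U$ is convex on $(-\infty,b]$ and Lipschitz on $\mathbb R$.

Given any signal, recommending the least best date for its posterior mean yields a policy in $\mathcal S$. So the supremum of \eqref{eq:lag} over $\mathcal S$ is the static persuasion value of $U$. By Lemma~\ref{lem:price}, the relaxed value equals $\E\phi(\theta)$ for some convex $\phi\ge U$. Every policy feasible in the relaxed problem satisfies
\begin{equation}\label{eq:chain}
\E w(X)\le\E L(M,X)\le\E U(M)\le\E\phi(M)\le\E\phi(\theta),
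\end{equation}
with equality throughout exactly when (a)--(c) hold.

By (b), a solution has $X=M$ on $\{X>b\}$. Hence $R(s)=\E(X-s)^+\ge0$ for $s\ge b$, and the omitted constraints hold. The relaxed and original problems therefore have the same solutions.

\subsubsection*{Step 3: The case $\bar\theta\ge b$}

Take any maximizer of $\E w(X)$ over $\mathcal S$. Replacing $X$ by $\max\{M,b\}$ preserves (S), and it is strictly better unless nothing changes. Hence $X=\max\{M,b\}$.

Suppose $\Pr(M<b)>0$. Then $\E[(b-\theta)\one_{X=b}]>0$, and $\bar\theta\ge b$ forces $\Pr(X>b)>0$. Moving a small, independently chosen fraction of $\{X>b\}$ to date $b$ preserves (S) and raises the objective, a contradiction. Thus $X=M\ge b$. Such a policy is static and hence implementable, so $\Lambda=0$ is a valid multiplier. \qed

\subsection{Proof of Theorem \ref{th:structure} and Proposition \ref{prop:static}}

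Fix $\Lambda$ and $\phi$ from Lemma~\ref{lem:dual}, with $\Lambda=0$ if $\bar\theta\ge b$, and fix any optimal policy. Call $m$ a \emph{contact point} if $\phi(m)=U(m)$. Steps 1--4 assume $\bar\theta<b$.

\subsubsection*{Step 1: The weight starts at $x_0$}

Suppose $d\Lambda=0$. Since the policy $X\equiv b$ lies in $\mathcal S$, we would have $W=w(b)$, so the optimum would be $X\equiv b$. But this policy has $C(x_0)<0$. Hence $d\Lambda\neq0$.

Let $x_1$ be the least point of the support of $d\Lambda$. It is binding. On $[0,x_1]$ the function $L(m,\cdot)=w$ is strictly increasing, so all best dates are at least $x_1$. If $x_1>x_0$, then $C(x_0)=\int_{x_0}^{x_1}(\bar\theta-s)g(s)\,ds<0$. If $x_1<x_0$, then $x_0=\bar\theta$, and (S) gives
\[
R(s)=\bar\theta-s+\E[(s-\theta)\one_{X\le s}]\ge\bar\theta-s>0\quad\text{on }(x_1,x_0),
\]
so again $C(x_0)<0$. Therefore $x_1=x_0$. The agent's payoff is $v(\bar\theta,x_0)+C(x_0)=v(\bar\theta,x_0)$.

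\subsubsection*{Step 2: Best dates and affine pieces of the price}

By Step 1, $G$ is strictly increasing on $[x_0,\infty)$. So $L$ has strictly increasing differences on the relevant dates. If $m<m'\le b$, every best date for $m$ is therefore at most every best date for $m'$.

For $m<b$, expression \eqref{eq:Lx} is negative near $x=b$, and it is positive near $x=m$ when $m\ge0$. Thus every best date $x$ for $m<b$ satisfies $m<x<b$. By (b), $X\ge b$ implies $M\ge b$ and hence $X=M$. This proves (iii).

We also need the following fact.
\begin{quote}
$(*)$ Suppose $\phi$ is affine on an interval $J$ whose interior contains a contact point $m\le b$. Then $J\subset(-\infty,b)$, all points of $J$ are contact points, and any best date for $m$ is best for all of them.
\end{quote}
To prove it, let $x$ be best for $m$. By \eqref{eq:convex}, $L(\cdot,x)\le U\le\phi$ on $(-\infty,b]$, with equality at $m$. If $m<b$, the two affine functions $L(\cdot,x)$ and $\phi$ must coincide on $J$. If $m=b$, then $x=b$. The inequality to the left of $b$ gives $\phi'(b)\le G(b)$, while $\phi\ge U$ to the right gives $\phi'(b)\ge U'_+(b)=G(b)$. So they coincide in this case too.

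Consequently, every point of $J\cap(-\infty,b]$ is a contact point for which $x$ is best. No date is best both for $b$ and for a smaller quality. Hence $b\notin J$, which proves $(*)$.

\subsubsection*{Step 3: Lower qualities stop first}

On $\{X\le b\}$ we have $M\le b$. Either the posterior is degenerate, or $M$ is interior to the convex hull of its support and $(*)$ applies by (c). In both cases $\theta\le b$, $\theta$ is a contact point, and $X$ is best for $\theta$.

On $\{X>b,\ \theta<b\}$, condition (c) makes $\phi$ affine on $[\theta,X]$. By $(*)$, there is then no contact point in $(\theta,b]$. So every quality stopped after $b$ is at least as high as every quality stopped by $b$. Together with the monotonicity of best dates, this gives
\[
\{X\le s\}=\{u\le F(s)\}\qquad\text{for all }s\le b .
\]

Since $\theta>b$ implies $X>b$, we have $\Pr(X>b)>0$. By (iii), it follows that $C(b)>0$ and $\E[(\theta-b)\one_{X\ge b}]=\E(X-b)^+>0$. The definition of $u^*$ now yields
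\begin{equation}\label{eq:above}
F(b-)>u^* .
\end{equation}

\subsubsection*{Step 4: Binding dates and revelation}

Let $x<b$ be binding. The function $R$ is right-continuous with left limits, and $C$ is minimized at $x$. Hence $R(x)\le0$, and $R(x-)\ge0$ if $x>0$. We draw three conclusions.
\begin{enumerate}
\item[(B1)] $F(x)<u^*$. Indeed, $\E[(\theta-b)\one_{X>x}]<R(x)\le0$.
\item[(B2)] If $x>0$, then $\Pr(X=x)=0$ and $R(x)=0$. Indeed, $R(x)-R(x-)=\E[(x-\theta)\one_{X=x}]$, and $\theta<x$ on $\{X=x\}$.
\item[(B3)] If $x'\in(x,b)$ is also binding, then $\Pr(x<X<x')>0$. Otherwise $R$ would decrease strictly on $[x,x')$ from $R(x)\le0$, giving $C(x)<C(x')$.
\end{enumerate}
Since $C(b)>0$, the largest point $x_\kappa$ of the support of $d\Lambda$ is less than $b$. By (B1) and \eqref{eq:above}, $\Pr(x_\kappa<X<b)>0$. This completes (i).

The discontinuities of $\Lambda$ are countably many binding dates. By (B2), $\Lambda$ is almost surely continuous at $X$ on $\{0<X<b\}$. There $X$ is an interior maximizer of $L(\theta,\cdot)$, and setting \eqref{eq:Lx} to zero gives \eqref{eq:reveal}. This proves (ii).

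In particular, $X>M^+$ with positive probability, so no optimal policy is static. With the last sentence of Lemma~\ref{lem:dual}, this proves Proposition~\ref{prop:static}.

\subsubsection*{Step 5: A single pool in the exponential model}

Now allow any $\bar\theta$. Put $q=1+m/\omega$, $q_b=1+b/\omega$, $\alpha=2+r_P/\lambda$ and $\delta=(r_A-r_P)/\lambda$. For $m>b$, equation \eqref{eq:exp} gives
\[
U''(m)=g(m)\,[\kappa-\psi(q)],\qquad\psi(q)=q^{\delta-1}\bigl[\alpha q_b-(\alpha-1)q\bigr].
\]
The function $\psi$ is positive up to $\alpha q_b/(\alpha-1)$ and negative afterward. Where it is positive and $q>q_b$,
\[
\frac{\psi'(q)}{\psi(q)}=\frac{\delta-1}{q}-\frac{\alpha-1}{\alpha q_b-(\alpha-1)q}<\frac{\delta-\alpha}{q}.
\]
On that range $\psi$ is strictly decreasing if $\delta\le\alpha$, and strictly log-concave otherwise. Hence there are $b\le\beta_1\le\beta_2<\infty$ such that $U$ is strictly concave on $[\beta_1,\beta_2]$, and strictly convex on $[b,\beta_1]$ and on $[\beta_2,\infty)$. We can take $\beta_1=b$ if $\kappa=0$ or $\delta\le\alpha$. The last inequality is equivalent to $r_A\le2(r_P+\lambda)$.

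Call a contact point $m\ge b$ a \emph{pooling point} if $\phi$ is affine near $m$. By (b) and (c), the mean of any nondegenerate posterior on $\{X\ge b\}$ is a pooling point. A pooling point cannot be interior to an interval where $U$ is strictly convex. By $(*)$, it cannot equal $b$ when $\kappa>0$. So it lies in $[\beta_1,\beta_2]$. On this interval $\phi-U$ is nonnegative and strictly convex, and so has at most one zero.

There is thus at most one pooling point. If there is none, then $X=\theta$ on $\{X\ge b\}$, and (iv) follows from Step~3 when $\bar\theta<b$ and is immediate otherwise. If there is one, call it $a$, and let $J$ be the maximal interval around $a$ on which $\phi$ is affine. We claim that
\begin{equation}\label{eq:pool}
\theta\in\operatorname{int}J\ \Longrightarrow\ X=a\ \Longrightarrow\ \theta\in J .
\end{equation}
The second implication follows from (c). For the first, (c) and the maximality of $J$ imply that the contact point $M$ lies in $\operatorname{int}J$. Moreover $M\ge b$, by $(*)$ if $\bar\theta<b$ and by Lemma~\ref{lem:dual} otherwise. So $M$ is a pooling point, and $X=M=a$.

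All other recommendations $X\ge b$ satisfy $X=\theta$. With \eqref{eq:pool}, and Step~3 when $\bar\theta<b$, this makes $X$ nondecreasing in rank. If $\beta_1=b$, there is no contact point in $[b,a)$, and hence no stopping there. This proves (iv).

\subsubsection*{Step 6: Uniqueness}

Outside the pool, every project stops at a best date for its own quality. Under each hypothesis of (v), this date is almost surely unique:
\begin{itemize}
\item For $\theta\ge b$, it is $\theta$. This covers all projects outside the pool when $\bar\theta\ge b$.
\item If $\bar\theta<b$, the monotonicity of best dates implies that only countably many qualities have more than one. This covers atomless priors.
\item Under (M), the function $c(s)=s-\pi(s)/\Lambda(s)$ is strictly increasing on $(x_0,b]$, and $L_x(\theta,s)=\Lambda(s)g(s)[\theta-c(s)]$. The only best date for $\theta\le b$ is then \eqref{eq:date}.
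\end{itemize}
If there is no pooling point, uniqueness follows. Otherwise, by \eqref{eq:pool}, two optimal policies can differ only in how much probability they send to the pool from the endpoints $j_-<a<j_+$ of $J$. Let $\Delta_-$ and $\Delta_+$ be these differences, taken to be zero at an infinite endpoint. Both policies have $\E[(\theta-a)\one_{X=a}]=0$. So $\Delta_-$ and $\Delta_+$ either both vanish or have the same strict sign.

Suppose $\bar\theta<b$. Outside the pool, quality $j_-$ stops in $[j_-,a)$ and quality $j_+$ stops at $j_+$. Moving either into the pool strictly hurts the agent. His payoff is fixed by (i), so both differences vanish.

Suppose $\bar\theta\ge b$. Then $\beta_1=b$, and nobody stops before $a$. Quality $j_-$ is therefore never revealed, so $\Delta_-=0$ and hence $\Delta_+=0$. \qed

\subsection{Proof of Theorem \ref{th:formula}}

Keep the optimal policy, the weight $\Lambda$ and its terminal value $\kappa$ from the preceding proof.

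\subsubsection*{Step 1: Recovering the weight}

By \eqref{eq:above}, the lower group stops before $b$. By Step 6 above, it follows \eqref{eq:date}. Since $c$ is increasing and right-continuous, $X\le s$ is equivalent to $\theta\le c(s)$ in this group, for $s\in(x_0,b]$. Therefore
\[
R(s)=R_{\Lambda(s)}(s)+\E\bigl[(s-\theta)\one\{u>u^*,\ X\le s\}\bigr].
\]
The last term is nonnegative. By (B1), it vanishes for $s\le x_\kappa$. Also, $R_\ell(s)$ is nondecreasing in $\ell$, because $c_\ell(s)$ is nondecreasing in $\ell$ and is at most $s$.

Fix $\ell\in(0,\kappa]$, and let $x_\ell=\min\{x:\Lambda(x)\ge\ell\}$. This date is in the support of $d\Lambda$, so it is binding. We have $R_\ell\ge R$ on $(x_0,x_\ell)$ and $R_\ell\le R$ on $(x_\ell,b]$. Integrating on either side gives
\[
D_\ell(x_\ell)-D_\ell(x)\ge C(x)-C(x_\ell)=C(x)\ge0\qquad\text{for all }x\in[x_0,b].
\]
Thus $x_\ell$ maximizes $D_\ell$.

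Suppose some $x<x_\ell$ also maximizes it. Then $x$ is binding and $\int_x^{x_\ell}(R_\ell-R)g=0$. By (B3) and (B1), a positive mass of the lower group stops in $(x,x_\ell)$. Each such project has $\theta=c(X)<c_\ell(X)$. Hence $c(s)<\theta\le c_\ell(s)<s$ for all $s$ slightly below $X$. Fubini's theorem then gives $\int_x^{x_\ell}(R_\ell-R)g>0$, a contradiction. So $x_\ell=\xi(\ell)$, which proves \eqref{eq:weight}.

\subsubsection*{Step 2: The upper group solves $(P_\kappa)$ and has rent $d(\kappa)$}

By (B1) and \eqref{eq:above}, ranks near $u^*$ on both sides stop in $(x_\kappa,b)$, where $\theta=c_\kappa(X)$. So there is $\hat x\in(x_\kappa,b)$ with $c_\kappa(\hat x)=Q(u^*)$. The lower group has stopped by $\hat x$.

Problem $(P_\kappa)$ has a solution by compactness. In any solution, $X$ maximizes $w+\kappa v(m,\cdot)$ over $x\ge\max\{m,x_0\}$, where $m$ is the posterior mean within the group. Since $m\ge Q(u^*)$, every solution has $X\ge\hat x$. It also has $X=m$ on $\{X>b\}$.

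For $x\ge x_\kappa$, the difference $w(x)+\kappa v(\theta,x)-L(\theta,x)$ does not depend on $x$. Our optimal policy maximizes $\E L(\theta,X)$ over $\mathcal S$. Its upper part stops after $x_\kappa$. This part satisfies (S) within the group, because $\theta\le X$ on $\{X<b\}$ and only the upper group reaches $b$. Replacing it by a solution of $(P_\kappa)$ keeps the policy in $\mathcal S$, so cannot raise $\E L$. Hence the upper part itself solves $(P_\kappa)$.

Let $\rho$ be its rent. Adding the two groups' contributions to $C(x_\kappa)$ gives
\[
0=C(x_\kappa)=\rho+\int_{x_\kappa}^bR_\kappa(s)g(s)\,ds=\rho-d(\kappa).
\]

\subsubsection*{Step 3: No other weight equates the rents}

Suppose a solution of $(P_\ell)$ has rent $\rho'=d(\ell)$, with $\ell\ne\kappa$. Adding the optimality inequalities for the two problems gives $(\ell-\kappa)(\rho'-\rho)\ge0$. The opposite inequality holds because $d$ is nonincreasing. Hence $\rho'=\rho$, and the two solutions give the principal the same payoff. The upper part of our policy therefore solves $(P_\ell)$ as well.

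With positive probability, this part stops in $(x_\kappa,b)$ and reveals $\theta=X-\pi(X)/\kappa$. The first-order condition for $(P_\ell)$ requires $\theta=X-\pi(X)/\ell$ there, a contradiction.

\subsubsection*{Step 4: Every policy so constructed is optimal}

Combine \eqref{eq:date} with any solution of $(P_\kappa)$ that has rent $d(\kappa)$. The resulting policy satisfies (S), and it gives the principal the same payoff as our optimum. For $x\le\hat x$, the upper group affects $C(x)$ only through its rent. So $C(x)$ is the same as in our optimum, and is nonnegative.

After $\hat x$, only the upper group remains. For $s\in(\hat x,b)$, (S) gives
\[
R(s)=(1-u^*)(b-s)+\E\bigl[(s-\theta)\one\{u>u^*,\ X\le s\}\bigr]\ge0 .
\]
For $s\ge b$, we have $R(s)=\E(X-s)^+\ge0$. Thus (C) holds at all dates. \qed

\subsection{Proof of Proposition \ref{prop:atoms}}

Let $m<b$ be the quality in question; higher qualities do not stop before $b$. Let $B$ be the support of its stopping dates, intersected with $(0,b)$. Every point of $B$ is a best date for $m$. On $(m^+,b)$,
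\[
L_x(m,x)=(x-m)g(x)\,[\chi(x)-\Lambda(x)],\qquad\chi(x)=\frac{\pi(x)}{x-m}.
\]
The derivative $\chi'$ has the sign of $\delta(b-x)(x-m)-(b-m)(\omega+x)$. This expression is negative if $\delta\le0$, and is a concave quadratic otherwise. So $\chi$ is strictly increasing on an open, possibly empty, interval $H$, and is strictly decreasing on each component of $(m^+,b)\setminus H$. On each such component $\chi-\Lambda$ is strictly decreasing, so there is at most one best date.

A best date in $H$ must lie in the support of $d\Lambda$. Otherwise $\chi-\Lambda$ would be strictly increasing near it, which rules out a local maximum. Thus all dates in $B\cap H$ are binding, and (B2) gives $\E[\theta\mid X>s]=s$ at each of them. By the monotonicity of best dates, no other quality stops strictly between two points of $B$. A gap in $B\cap H$ would therefore contradict (B3). \qed

\subsection{Proof of Theorem \ref{th:dates}}

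Suppose information arrives only at dates in a finite set $\mathcal T$. Between two such dates, and after the last, the agent's posterior mean is some constant $m$. He can optimally stop at a positive date outside $\mathcal T$ only if that date equals $m$. Conditioning on $X$, we obtain
\begin{equation}\label{eq:calendar}
X\in\mathcal T\cup\{0\}\quad\text{or}\quad X=M .
\end{equation}

\subsubsection*{Step 1: Finitely many qualities}

At most $n-1$ qualities lie below $b$, and under (M) each has one best date. Hence an optimal $X$ takes between one and $n-1$ values below $b$. At each of these dates, announce whether to stop. At the last of them, also announce $X$ to an agent who is to continue. He follows this recommendation because $X=M$, and earlier quitting is ruled out by (C). This proves (i).

Under the hypothesis of (ii), $u^*>\Pr(\theta<\theta_{n-1})$. By \eqref{eq:above}, each of $\theta_1,\dots,\theta_{n-1}$ stops before $b$ with positive probability. It does so at dates $X>\theta\ge0$ that reveal it. Thus $X$ takes at least $n-1$ positive values on $\{X>M\}$, and (ii) follows from \eqref{eq:calendar}.

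\subsubsection*{Step 2: The upper bound}

Fix an optimal policy and an integer $N\geq1$. Combining equally spaced points with quantiles, choose a grid $0=s_0<\dots<s_j=b$ of at most $2N$ points such that
\begin{equation}\label{eq:grid}
s_{i+1}-s_i\le\frac bN,\qquad\E\bigl[(1+|\theta|)\one\{s_i<X<s_{i+1}\}\bigr]\le\frac{1+\E|\theta|}{N}.
\end{equation}
We construct a policy that sends one message, at a random grid date $\sigma$. Let $X'$ be the agent's optimal stopping date after the message. The principal privately draws $X$ given $\theta$, and independently chooses one of two branches.

With probability $1-\varepsilon$, she uses the \emph{main branch}:
\begin{itemize}
\item If $X\ge b$, she announces the recommendation $X$ at $\sigma=b$. Then $X'=X$.
\item If $X<b$ is a grid point, she reveals $\theta$ at $\sigma=X$. Again $X'=X$.
\item If $s_i<X<s_{i+1}$, she reveals $\theta$ at either $s_i$ or $s_{i+1}$. Then $X'$ is either $\max\{s_i,\theta\}$ or $s_{i+1}$. Since $\theta<X$, she can choose the probabilities so that $\E[X'\mid\theta,X]=X$.
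\end{itemize}
With probability $\varepsilon$, she uses the \emph{reward branch}. She reveals $\theta$ at $\sigma=0$ if $\theta\le b$, and at $\sigma=b$ otherwise.

The agent waits for the message provided that
\begin{equation}\label{eq:wait}
\E\bigl[(v(\theta,X')-v(\theta,x))\one_{\sigma>x}\bigr]\ge0\qquad\text{for all }x<b .
\end{equation}
Conditional on the reward branch, this expectation is at least
\[
\gamma=\E\bigl[(v(\theta,\theta)-v(\theta,b))\one_{\theta>b}\bigr]>0 .
\]

For the main branch, fix $x\in[s_i,s_{i+1})$ and compare the expectation with $C(x)$. On $[0,b]$, the first two derivatives of $v(\theta,\cdot)$ are bounded by a constant times $1+|\theta|$. There are three cases.
\begin{itemize}
\item On $\{X\le s_i\}$, both integrands vanish.
\item On $\{X\ge s_{i+1}\}$, both indicators equal one. Since rounding preserves the mean, Taylor's theorem bounds the expected difference by $O(N^{-2})$.
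\item On $\{s_i<X<s_{i+1}\}$, both integrands are $O((1+|\theta|)/N)$. By \eqref{eq:grid}, the expected difference is again $O(N^{-2})$.
\end{itemize}
The conditional expectation is therefore at least $C(x)-KN^{-2}\ge-KN^{-2}$, with $K$ independent of $x$ and $N$. For large $N$, the choice $\varepsilon=K/(\gamma N^2)$ ensures \eqref{eq:wait}.

The principal loses $O(N^{-2})$ in the main branch, by Taylor's theorem, and at most $2\varepsilon\sup|w|$ through the reward branch. Taking $N=\lfloor k/2\rfloor$ proves (iii) for large $k$. Enlarging $A$ covers the remaining $k$.

\subsubsection*{Step 3: The lower bound}

Below, $\gamma_1,\gamma_2,\gamma_3$ are positive constants that do not depend on $k$ or on the calendar. In an optimal policy, a positive mass of qualities stops in $(x_\kappa,b)$. Since the prior is atomless, we can choose contact points $m_1<m_2<b$ that have best dates in $(x_\kappa,b)$, and compact intervals $I'$ and $I$ with
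\[
I'\subset\operatorname{int}I,\qquad I\subset(m_1,m_2),\qquad\Pr(\theta\in I')>0 .
\]
Replace $\phi$ by $U$ on $(-\infty,m_2]$. The new function is convex, since $U'_-(m_2)\le U'_+(m_2)\le\phi'_+(m_2)$. It still satisfies $\phi\ge U$ and $\E\phi(\theta)\le W$.

By monotonicity, any best date $x$ for $m\in I$ lies in $(x_\kappa,b)$. It satisfies $m=c_\kappa(x)$, and $G(x)$ is a subgradient of $U$ at $m$. On $[x_\kappa,b]$, the function $c_\kappa$ is Lipschitz and $G'=\kappa g$ is bounded away from zero. So best dates $x\le x'$ for qualities $m<m'$ in $I$ satisfy
\[
G(x')-G(x)\ge2\gamma_1(m'-m).
\]
Thus $U(m)-\gamma_1m^2$ is convex on $I$.

Now take any policy implemented on a calendar $\mathcal T$ with at most $k$ dates. By \eqref{eq:lag} and $\E[\theta\mid M]=M$,
\[
W-\E w(X)\ge\E\bigl[\phi(\theta)-\phi(M)-\phi'_+(M)(\theta-M)\bigr]+\E\bigl[\phi(M)-L(M,X)\bigr].
\]
Both integrands are nonnegative. We bound them on $\{\theta\in I'\}$.

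If $M\in I$, the first integrand is at least $\gamma_1(\theta-M)^2$. It is nondecreasing as $M$ moves away from $\theta$, so it is bounded away from zero if $M\notin I$.

For the second integrand, let $M\in I$ and use \eqref{eq:calendar}. If $X=M$, the integrand is bounded away from zero, because $U(m)-L(m,m)$ is continuous and positive on $I\cap[0,\infty)$. Otherwise $X=s$ for some $s\in\mathcal T\cup\{0\}$. The function $U-L(\cdot,s)$ is nonnegative and strongly convex on $I$. The integrand is therefore at least $\gamma_1(M-m_s)^2$, where $m_s$ minimizes that function on $I$.

Combining these cases gives
\[
W-\E w(X)\ge\gamma_2\,\E\Bigl[\min\Bigl\{1,\min_{s\in\mathcal T\cup\{0\}}(\theta-m_s)^2\Bigr\}\one_{\theta\in I'}\Bigr].
\]
Choose a subset of $I'$ with probability $\gamma_3>0$ on which the prior density is at most some $K'\ge1$. Let $h=\gamma_3/[4(k+1)K']$. The $h$-neighborhoods of the at most $k+1$ points $m_s$ cover at most half of this subset's probability. Hence
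\[
W-\E w(X)\ge\tfrac12\gamma_2\gamma_3h^2\ge A'/k^2
\]
for a constant $A'>0$. This proves (iv). \qed

\end{document}
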